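\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}[2]{\mathcal{V}_{#1,#2}}
\newcommand{\Iso}{\mathcal{I}_{d,D}}
\newcommand{\Ch}{\mathcal{C}_{d,D}}
\newcommand{\tn}[1]{[\![#1]\!]}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Example}{Example}

\begin{document}

\title{Program Cost of Quantum Channels from\\ Packings of the Stiefel Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The program cost of a family of quantum channels is the number of qubits needed to tell a fixed processor which member to apply, up to an error $\varepsilon$. For unitary gates on $\C^d$ it is $\frac{d^2-1}{2}\log\frac1\varepsilon$ to leading order. For isometries and for general channels from $\C^d$ to $\C^D$, Yoshida, Miyazaki and Murao gave upper bounds and asked for the optimum. This paper treats their question as a packing problem in the complex Stiefel manifold, in which two points are separated by the spread of their principal angles rather than by their chordal distance. First, a tree-shaped Stiefel code gives a general converse. It shows that the optimal coefficient of $\log\frac1\varepsilon$ for isometries is exactly $\frac{dD-1}{2}$ when $D<2d$, and that it doubles for exact processors with failure probability $\varepsilon$. Then, the converse is combined with a covering bound to place the coefficient for all channels on $\C^d$ between $\frac{(d-1)^3+d}{2}$ and $\frac{d^3-d^2}{2}$. It is therefore asymptotic to $d^3/2$, whereas earlier converses were of order $d^2$. Finally, the formula $\frac{dD-1}{2}$ is shown to fail for large outputs: when $D\ge16d^2$, isometries can be programmed with a strictly smaller coefficient.
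\end{abstract}

\section{Introduction}

A programmable quantum processor is a fixed device that acts on a data register according to the state of a program register. Nielsen and Chuang~\cite{NC} proved that no finite program register can specify every unitary gate exactly. One must accept either an approximation error or a heralded probability of failure~\cite{NC,VMC}, and the basic question is how the register grows as this error $\varepsilon$ decreases.

For approximate programming of unitary gates on $\C^d$, the answer is known. After the bounds of~\cite{PG,KPP}, Yang, Renner and Chiribella~\cite{YRC} showed that the cost is $\frac{d^2-1}{2}\log\frac1\varepsilon$ to leading order. Classical programs already attain it~\cite{HYM}.

Much less is known for operations that are not unitary. For all channels from $\C^d$ to $\C^D$, Gschwendtner, Bluhm and Winter~\cite{GBW} achieved the coefficient $2d^2D$. Yoshida, Miyazaki and Murao~\cite{YMM} used port-based teleportation~\cite{IH} to achieve $\frac{dD-1}{2}$ for isometries and $\frac{d^2D-1}{2}$ for channels. They left the optimal cost open for both families. The best converse that we know of is the one inherited from unitary gates. For channels on $\C^d$, this leaves a gap between order $d^2$ and order $d^3$. Optimality of heralded processors is an older question~\cite{ZB}. There, even for unitary gates, the achievable coefficient $d^2-1$~\cite{SSMH,SBZ} is twice the converse that follows from~\cite{YRC}.

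The present paper approaches these questions through Stiefel codes, whose packing density was studied by Pitaval, Wei, Tirkkonen and Hollanti~\cite{PWTH}. They showed that the chordal distance does not determine how a Stiefel or Grassmann code packs. Pairs at the same distance behave differently according to their principal angles, and pairs with equal angles form an extreme case. The density is found by first identifying the effective radius from the angles and then computing the volume of a ball. For programs, equal-angle pairs are again the extreme case, since their programs need not be distinguishable at all.

Two difficulties arise: 1) deducing a dimension bound from approximate distinguishability, and 2) dealing with the equal-angle directions.

For the first, the converse in~\cite{YRC} runs the processor backwards in order to reuse its program. For an isometry, this would require an input lying in its unknown range. Pairwise bounds on the overlaps of programs are also insufficient, since exponentially many vectors can be nearly orthogonal. We instead arrange the codewords in a tree and compare whole branches in trace norm.

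For the second, we select tangent directions that avoid equal angles and their analogue for channels. For isometries with $D<2d$, no direction is lost and the converse is exact. For channels, the lost fraction vanishes as the dimensions grow. Some loss is unavoidable: when $D\ge16d^2$, we use equal-angle directions to build a processor that beats port-based teleportation.

The results are collected in Table~\ref{tab:results}. They answer the question of~\cite{YMM} exactly for isometries with $D<2d$. For both families, they answer it up to a factor that tends to one as $\min(d,D)\to\infty$. The exact coefficient in the remaining fixed dimensions is not determined.

\begin{table}[h]
\caption{Coefficient of $\log\frac1\varepsilon$ in the program cost, for $2\le d\le D$.\label{tab:results}}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
Family & Previous bounds & This paper\\\hline
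Isometries, $D<2d$ & $\big[\frac{d^2-1}{2},\frac{dD-1}{2}\big]$ & $\frac{dD-1}{2}$\\
Isometries, $D\ge16d^2$ & $\big[\frac{d^2-1}{2},\frac{dD-1}{2}\big]$ & $\big[\frac{(d-1)(D+1)}{2},\frac{dD-1}{2}-\frac18\big]$\\
All channels & $\big[\frac{d^2-1}{2},\frac{d^2D-1}{2}\big]$ & $\big[\frac{(d-1)^2(D-1)+d}{2},\frac{d^2(D-1)}{2}\big]$\\
Unitary gates, heralded & $\big[\frac{d^2-1}{2},\,d^2-1\big]$ & $d^2-1$
\end{tabular}
\end{table}

Section~II describes the geometry, and Section~III defines the programming problem. Section~IV gives the converse and Section~V the constructions. Section~VI combines them into the main theorems, and Section~VII concludes. Longer proofs are in the appendices.

\section{The Stiefel Manifold and Quantum Channels}

Throughout, $d,D\ge2$ are fixed, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Positive constants $c,C$, and those implicit in $O(\cdot)$, may depend on the dimensions but never on the error.

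\subsection{Channels as Stiefel Matrices}

The complex Stiefel manifold is
\[
\St{N}{d}=\{V\in\C^{N\times d}: V^\dagger V=I\}.
\]
Its uniform probability measure is denoted by $\mu$. When $N=rD$, we cut $V$ into blocks $K_1,\dots,K_r\in\C^{D\times d}$ and associate with it the channel
\[
\Lambda_V(\rho)=\sum_a K_a\rho K_a^\dagger .
\]
A unitary $u\in\mathcal U_r$ acts by $uV=(u\otimes I_D)V$ and leaves $\Lambda_V$ unchanged.

The case $r=1$ gives the family $\Iso$ of isometry channels. The family $\Ch$ of all channels is the convex hull of the channels with $r=d$, because extreme channels have at most $d$ Kraus operators~\cite{Choi}.

The \emph{Kraus span} of $V$ is
\[
\mathcal K_V=\operatorname{span}\{K_a^\dagger K_b\}=\{V^\dagger(X\otimes I_D)V: X\in\C^{r\times r}\}.
\]
It contains $I$ and is closed under adjoints. We call $V$ \emph{extremal} if $\dim\mathcal K_V=r^2$. The same span separates Heisenberg from standard scaling in channel estimation~\cite{ZJ}, a fact applied to isometries in~\cite{YMM}.

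\subsection{Principal Angles}

Complete $V$ to a unitary matrix $(V\;V_\perp)$. Local coordinates around $V$ are given by
\begin{equation}\label{eq:chart}
V(H,Z)=\Big(V\sqrt{I-Z^\dagger Z}+V_\perp Z\Big)e^{iH},
\end{equation}
where $H$ is $d\times d$ Hermitian and $Z\in\C^{(N-d)\times d}$. The singular values of $Z$ are the sines of the principal angles between the two ranges.

Let $V_i=V(H_i,Z_i)$ for $i=1,2$, with $\|H_i\|$ and $\|Z_i\|^2$ of order at most $t$. Expanding~\eqref{eq:chart} gives
\begin{equation}\label{eq:expand}
I-V_1^\dagger V_2=\tfrac12(Z_1-Z_2)^\dagger(Z_1-Z_2)+i(H_1-H_2)+\tfrac12\big(Z_2^\dagger Z_1-Z_1^\dagger Z_2\big)+O(t^2).
\end{equation}
The first term is Hermitian, and the next two are skew-Hermitian. The squared chordal distance $\|V_1-V_2\|_F^2$ is twice the real part of the trace of~\eqref{eq:expand}. For $r=1$, programs will be sensitive to the traceless part instead.

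\subsection{Distance and Volume of Balls}

In~\eqref{eq:expand}, $H$ has the same weight as $Z^\dagger Z$. A distance with this scaling is
\[
\delta(V,V')=\|I-V^\dagger V'\|^{1/2}.
\]
It is a matrix version of the nonisotropic metric on the complex sphere~\cite[Sec.~5.1]{Rudin}.

\begin{Lem}\label{lem:metric}
The function $\delta$ is a metric on $\St{N}{d}$, invariant under left multiplication by unitaries, and $\|V-V'\|\le\sqrt2\,\delta(V,V')$. For $t\le1$, a ball of radius $\sqrt t$ has measure at least $ct^{Nd}$.
\end{Lem}

The proof is in Appendix~\ref{app:metric}.

\section{Programming Problem}

\subsection{Processors and Program Cost}

\begin{Def}
A \emph{processor} with program dimension $m$ is a channel $\mathcal P$ from $\C^d\otimes\C^m$ to $\C^D$. It programs a family $\mathcal S$ with error $\varepsilon$ if every $\Lambda\in\mathcal S$ has a density matrix $\pi_\Lambda$ on $\C^m$ such that
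\[
\tfrac12\|\mathcal P(\cdot\otimes\pi_\Lambda)-\Lambda\|_\diamond\le\varepsilon .
\]
A \emph{heralded processor} is a completely positive, trace non-increasing map. It programs $\mathcal S$ with error $\varepsilon$ if $\mathcal P(\cdot\otimes\pi_\Lambda)=p_\Lambda\Lambda$ with $p_\Lambda\ge1-\varepsilon$.
\end{Def}

Mixed programs are allowed, as in~\cite{YMM}. Let $m(\mathcal S,\varepsilon)$ be the least program dimension. The program cost is its logarithm. We write $a\le\alpha(\mathcal S)\le b$ to mean
\[
a\le\liminf_{\varepsilon\to0}\frac{\log m(\mathcal S,\varepsilon)}{\log(1/\varepsilon)},\qquad
\limsup_{\varepsilon\to0}\frac{\log m(\mathcal S,\varepsilon)}{\log(1/\varepsilon)}\le b,
\]
and $\alpha(\mathcal S)=a$ when $a=b$. The coefficient $\alpha^{\rm h}(\mathcal S)$ is defined in the same way for heralded processors.

\subsection{Equal and Unequal Principal Angles}

Suppose that an isometric processor maps $x\otimes\phi_V$ exactly to $Vx\otimes\chi_V$. Taking inner products, as in~\cite{NC}, gives
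\begin{equation}\label{eq:NC}
\langle\phi_V,\phi_{V'}\rangle I=\langle\chi_V,\chi_{V'}\rangle V^\dagger V'.
\end{equation}
The two programs are thus orthogonal unless $V^\dagger V'$ is scalar.

\begin{Example}
Let $d=2$ and $D=4$. The isometries $V_\theta x=(\cos\theta,\sin\theta)\otimes x$ satisfy $V_0^\dagger V_\theta=\cos\theta\,I$, so their two principal angles are equal. One qubit programs all of them exactly. Now take $\theta\neq0$ small and $V'$ with $V_0^\dagger V'=\diag(1,2\cos\theta-1)$. It lies at the same chordal distance from $V_0$ as $V_\theta$. By~\eqref{eq:NC}, its program must be orthogonal to that of $V_0$.
\end{Example}

\subsection{Port-Based Teleportation Bounds}

For $D\ge d$, two known upper bounds will be used:
\begin{equation}\label{eq:pbt}
\alpha(\Iso)\le\frac{dD-1}{2},\qquad \alpha^{\rm h}(\Iso)\le dD-1 .
\end{equation}
The first is~\cite[Cor.~2]{YMM}. For the second, port-based teleportation with $n$ ports transmits a $d$-dimensional system exactly with probability $n/(n+d^2-1)$, using a resource state in $\operatorname{Sym}^n(\C^d\otimes\C^d)$~\cite{SSMH}. Applying $V$ to every port gives a program in $\operatorname{Sym}^n(\C^d\otimes\C^D)$, a space of dimension $O(n^{dD-1})$.

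\section{Packing Bound}

The converse requires one extremal point, together with a space of directions $Z$ that avoids the equal-angle phenomenon.

\begin{Prop}\label{prop:converse}
Let $V_*\in\St{rD}{d}$ be extremal. Let $\mathcal Z\subset\C^{(rD-d)\times d}$ be a complex subspace of dimension $z$ such that
\begin{equation}\label{eq:aniso}
Z^\dagger Z\notin\mathcal K_{V_*}\quad\text{for every nonzero } Z\in\mathcal Z .
\end{equation}
If $\mathcal S$ contains $\Lambda_V$ for all $V$ near $V_*$, then
\[
\alpha(\mathcal S)\ge\frac{d^2-r^2+z}{2},\qquad \alpha^{\rm h}(\mathcal S)\ge d^2-r^2+z .
\]
\end{Prop}

The proof is in Appendix~\ref{app:converse}. An analogue of~\eqref{eq:NC} holds up to $\eta=\sqrt\varepsilon$, or up to $\eta=\varepsilon$ in the heralded case. By~\eqref{eq:expand}, the program must then resolve $d^2-r^2$ real coordinates of $H$ to accuracy $\eta$, and $2z$ real coordinates of $Z$ to accuracy $\sqrt\eta$. A tree code with about $\eta^{-(d^2-r^2+z)}$ leaves turns this count into a rank bound.

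For $r=1$, condition~\eqref{eq:aniso} says that the principal angles are not all equal. For general channels, the following base point loses few directions.

\begin{Lem}\label{lem:base}
Let $j=\lceil d/D\rceil$ and $r=d-j$, and assume $2j\le d$. There are $V_*$ and $\mathcal Z$ as in Proposition~\ref{prop:converse} with $z=r(rD-d)$.
\end{Lem}

\begin{proof}
Write $\C^d=\C^j\oplus\C^r$ and $\C^D=\C^{D-1}\oplus\C$. Since $j\le r\le j(D-1)$, there are distinct matrix units $L_1,\dots,L_r\in\C^{(D-1)\times j}$ that together use every column. Put $S=(\sum_aL_a^\dagger L_a)^{-1/2}$ and $K_a=L_aS\oplus e_a^\dagger$, where $e_1,\dots,e_r$ is the standard basis of $\C^r$. Then
\[
\sum_{a,b}X_{ab}K_a^\dagger K_b=S\Big(\sum_{a,b}X_{ab}L_a^\dagger L_b\Big)S\;\oplus\;X .
\]
Hence the $K_a$ form an extremal $V_*\in\St{rD}{d}$.

Let $\mathcal Z$ consist of the matrices that vanish on $\C^j$. Suppose the matrix above equals $Z^\dagger Z$ with $Z\in\mathcal Z$. The second block gives $X\ge0$. The first gives $\sum X_{ab}L_a^\dagger L_b=0$, and the trace of this sum is $\Tr X$. Thus $X=0$ and $Z=0$.
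\end{proof}

\section{Covering Bounds}

\subsection{Preliminaries}

An isometry $W:\C^d\otimes\C^m\to\C^N\otimes\mathcal E$ is said to \emph{$\eta$-realize} $V\in\St{N}{d}$ if there are unit vectors $\phi,\chi$ with
\[
\|W(x\otimes\phi)-Vx\otimes\chi\|\le\eta\|x\|\quad\text{for all }x\in\C^d .
\]
Direct sums realize unions of sets, and the program dimensions add. Mixing programs squares the error, as observed for unitary gates in~\cite{Campbell,Hastings}; see also~\cite{HYM}.

\begin{Lem}\label{lem:mix}
Suppose that $W$ has program dimension $m$ and $\eta$-realizes a point of every $\mathcal U_r$-orbit in $\St{rD}{d}$. Then the convex hull of the channels $\Lambda_V$ can be programmed in dimension $m$ with error $O(\eta^2)$.
\end{Lem}

The next lemma produces a processor from an operator that is not an isometry.

\begin{Lem}\label{lem:polar}
Let $\mathcal H$ be a Hilbert space, and let $W_0:\C^d\otimes\mathcal H\to\C^N\otimes\mathcal H$ satisfy $cI\le W_0^\dagger W_0\le CI$. Write
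\[
W_0^\dagger W_0=I_d\otimes B+R,\qquad B=\tfrac1d\Tr_{\C^d}W_0^\dagger W_0 .
\]
Let $\mathcal H_1\subset\mathcal H$ have dimension $m$. Then a single isometry with program dimension $m$ $O(\eta)$-realizes every $V\in\St{N}{d}$ that admits a unit vector $\chi$ with
\[
\|W_0(x\otimes\chi)-Vx\otimes\chi\|\le\eta\|x\|,\qquad \|R(x\otimes\chi)\|\le\eta\|x\|,\qquad \operatorname{dist}(\chi,\mathcal H_1)\le\eta .
\]
\end{Lem}

Both lemmas are proved in Appendix~\ref{app:tools}.

\subsection{Covering by Balls}

A whole $\delta$-ball of radius $\sqrt\eta$ can be $O(\eta)$-realized in polylogarithmic dimension. For channels, it is enough to cover the quotient of $\St{dD}{d}$ by $\mathcal U_d$. The resulting bound is proved in Appendix~\ref{app:cover}.

\begin{Prop}\label{prop:cover}
$\alpha(\Ch)\le d^2(D-1)/2$.
\end{Prop}

\subsection{Covering by Slabs}

When $D$ is large, many balls along a torus orbit can share one program space. The orbit is described by Fourier modes, and it turns out that a thin shell of modes is enough. The normals of this shell are equal-angle directions.

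\begin{Prop}\label{prop:shell}
If $D\ge16d^2$, then $\alpha(\Iso)\le\frac{dD-1}{2}-\frac18$.
\end{Prop}

The proof is in Appendix~\ref{app:shell}. The weight on the shell is a geometric-optics solution of a system of ultrahyperbolic equations. Its shape, a join of spheres, is suggested by \'Asgeirsson's mean value theorem~\cite{Asg}.

\section{Program Cost}

\subsection{Isometries}

\begin{Thm}\label{thm:iso}
Let $2\le d\le D$.
\begin{itemize}
\item If $D<2d$, then
\[
\alpha(\Iso)=\frac{dD-1}{2},\qquad \alpha^{\rm h}(\Iso)=dD-1 .
\]
\item For every $D$, one has $\alpha(\Iso)\ge\frac{(d-1)(D+1)}{2}$ and $\alpha^{\rm h}(\Iso)\ge(d-1)(D+1)$.
\item If $D\ge16d^2$, then $\alpha(\Iso)\le\frac{dD-1}{2}-\frac18$.
\end{itemize}
\end{Thm}

\begin{proof}
Apply Proposition~\ref{prop:converse} with $r=1$, so that $\mathcal K_{V_*}=\C I$. Condition~\eqref{eq:aniso} holds whenever all matrices in $\mathcal Z$ have rank less than $d$.

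If $D<2d$, take $\mathcal Z=\C^{(D-d)\times d}$. Then $d^2-1+z=dD-1$, which matches~\eqref{eq:pbt}. For general $D$, take the matrices with zero first column. Then $d^2-1+z=(d-1)(D+1)$. The last item is Proposition~\ref{prop:shell}.
\end{proof}

The case $D=d$ determines the heralded cost of unitary gates.

\begin{Cor}
The least program dimension that implements every unitary gate on $\C^d$ exactly, with failure probability at most $\varepsilon$, is $\varepsilon^{-(d^2-1)+o(1)}$.
\end{Cor}

\subsection{General Channels}

\begin{Thm}\label{thm:ch}
Let $j=\lceil d/D\rceil$, and assume that $D\ge3$ or that $d$ is even. Then
\[
\frac{(d-j)^2(D-1)+dj}{2}\;\le\;\alpha(\Ch)\;\le\;\frac{d^2(D-1)}{2}.
\]
The coefficient $\alpha^{\rm h}(\Ch)$ is at least twice the left-hand side.
\end{Thm}

\begin{proof}
The assumption gives $2j\le d$. With the data of Lemma~\ref{lem:base}, one has $d^2-r^2+z=r^2(D-1)+dj$. Apply Propositions~\ref{prop:converse} and~\ref{prop:cover}.
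\end{proof}

If $D=2$ and $d$ is odd, the upper bound still holds. The lower bound applies with $d-1$ in place of $d$, since a channel on a subspace extends to the whole space. The ratio of the two bounds in Theorem~\ref{thm:ch} is at least $(1-j/d)^2$, which gives the following.

\begin{Cor}
With an absolute implied constant,
\[
\alpha(\Ch)=\frac{d^2D}{2}\Big(1-O\Big(\frac1{\min(d,D)}\Big)\Big).
\]
In particular, $\frac{(d-1)^3+d}{2}\le\alpha(\mathcal C_{d,d})\le\frac{d^3-d^2}{2}$.
\end{Cor}

\section{Conclusion}

Programming of quantum channels was studied as a packing and covering problem on the Stiefel manifold. The optimal coefficient of $\log\frac1\varepsilon$ was found exactly for isometries with $D<2d$, for both approximate and heralded processors. For general channels, it was shown to be asymptotic to $d^2D/2$ as both dimensions grow. Port-based teleportation is optimal for isometries when equal nonzero principal angles cannot occur, and it is suboptimal when $D\ge16d^2$.

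Two questions remain. One is the exact coefficient for isometries with $D\ge2d$. The other is the lower-order terms in Theorem~\ref{thm:ch}; for qubit channels, the coefficient is only located in $[\frac32,2]$.

\appendices

\section{Proof of Lemma~\ref{lem:metric}--Distance and Volume}\label{app:metric}

Symmetry and invariance are clear. The identity
\[
(V-V')^\dagger(V-V')=(I-V^\dagger V')+(I-V'^\dagger V)
\]
gives $\|V-V'\|^2\le2\delta(V,V')^2$. The triangle inequality follows from this bound and
\[
I-V^\dagger V''=(I-V^\dagger V')+(I-V'^\dagger V'')+(V-V')^\dagger(V'-V'').
\]
In the chart~\eqref{eq:chart}, the ball of radius $\sqrt t$ contains all points with $\|H\|\le ct$ and $\|Z\|^2\le ct$. Its measure is therefore at least $ct^{d^2}t^{d(N-d)}=ct^{Nd}$.

\section{Proof of the Packing Bound in Proposition~\ref{prop:converse}}\label{app:converse}

Here constants may also depend on $V_*$ and $\mathcal Z$. Fix a processor with program dimension $m$ and error $\varepsilon$. Put $\eta=\sqrt\varepsilon$, or $\eta=\varepsilon$ if the processor is heralded.

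For a scalar kernel $g$ on a product $\mathcal A\times\mathcal B$ of finite sets, define the normalized trace norm
\[
\tn{g}=\frac{\|g\|_1}{\sqrt{|\mathcal A||\mathcal B|}}.
\]
For a matrix-valued kernel, sum this norm over the entries. We use two standard facts.
\begin{itemize}
\item If $g(V,V')=\langle u_V,v_{V'}\rangle$, then $\tn{g}\le\max\|u_V\|\max\|v_{V'}\|$.
\item Multiplying $g$ by a function of $V$ alone, or of $V'$ alone, multiplies $\tn g$ by at most the supremum of that function.
\end{itemize}

\subsection{Approximate Gram Identity}

We claim that there are unit vectors $\phi_V\in\C^m$ whose Gram kernel $k(V,V')=\langle\phi_V,\phi_{V'}\rangle$ satisfies
\begin{equation}\label{eq:gram}
k(V,V')I=V^\dagger\big(X(V,V')\otimes I_D\big)V'+E(V,V').
\end{equation}
Here $X$ takes values in $\C^{r\times r}$, and $\tn E\le C\eta$ on every product of finite sets.

Let $W:\C^d\otimes\C^m\to\C^D\otimes\mathcal E$ be a Stinespring isometry of the processor. View $W_\phi=W(\cdot\otimes\phi)$ as a vector in $\C^{D\times d}\otimes\mathcal E$. Its marginal on $\C^{D\times d}$ is the Choi matrix, of trace $d$, of the channel programmed by $\phi$.

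The Choi matrix of $\Lambda_V$ is supported on $\operatorname{span}\{K_a\}$. The channel programmed by $\pi_{\Lambda_V}$ thus has weight at most $d\varepsilon$ outside this span. The weight is linear in the program, so the same holds for some eigenvector $\phi_V$ of $\pi_{\Lambda_V}$. Hence
\[
W_{\phi_V}=\sum_aK_a\otimes\chi_{V,a}+e_V,\qquad \|e_V\|_F^2\le d\varepsilon .
\]
Since $W_{\phi_V}^\dagger W_{\phi_{V'}}=k(V,V')I$, we obtain~\eqref{eq:gram} with
\[
X_{ab}=\langle\chi_{V,a},\chi_{V',b}\rangle,\qquad
E=e_V^\dagger W_{\phi_{V'}}+(W_{\phi_V}-e_V)^\dagger e_{V'} .
\]
The first fact gives $\tn E\le C\sqrt\varepsilon$.

In the heralded case, $W$ is a contraction. Put $W'=(I-W^\dagger W)^{1/2}$. Every eigenvector in the support of $\pi_{\Lambda_V}$ has $e_V=0$, and one of them has $\|W'_{\phi_V}\|_F^2\le d\varepsilon$. Then~\eqref{eq:gram} holds with $E=(W'_{\phi_V})^\dagger W'_{\phi_{V'}}$, and $\tn E\le C\varepsilon$.

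\subsection{Tree Code}

Let $\Pi$ be the orthogonal projection of $\C^{d\times d}$ onto $\mathcal K_{V_*}^\perp$. It commutes with the adjoint. The Hermitian matrices in its range form a real space $\mathcal N$ of dimension $h=d^2-r^2$. By~\eqref{eq:aniso} and compactness,
\begin{equation}\label{eq:coercive}
\|\Pi(Z^\dagger Z)\|_F\ge c\|Z\|_F^2\qquad(Z\in\mathcal Z).
\end{equation}

We choose three parameters, in this order: a small constant $c_0\le1$, an integer $q\ge2$, and $t_0>0$ sufficiently small in terms of $q$. The constants $c,C$ below do not depend on them. Put
\[
t_\ell=t_0(c_0/q^2)^\ell .
\]

The root of the tree, at level $0$, is $V_*$. Fix real orthonormal bases of $\mathcal N$ and $\mathcal Z$. The children of a node $V$ at level $\ell$ are the points $V(H,Z)$ such that
\begin{itemize}
\item $H\in\mathcal N$ has coordinates in $\frac{t_\ell}{q^2}\{1,\dots,q^2\}$;
\item $Z\in\mathcal Z$ has coordinates in $\frac{\sqrt{t_\ell}}{q}\{1,\dots,q\}$.
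\end{itemize}
Each node has $M=q^{2(h+z)}$ children. The codewords are the $M^L$ leaves at level $L$. A child lies within $\delta$-distance $C\sqrt{t_\ell}$ of its parent. By the triangle inequality, so do all further descendants, with a larger $C$.

\subsection{Separation of Two Branches}

Let $V_1,V_2$ be distinct children of a node at level $\ell$, and let $\mathcal A,\mathcal B$ be the sets of leaves below them. We show that, on $\mathcal A\times\mathcal B$,
\begin{equation}\label{eq:sep}
\tn k\le Cq^2\eta/t_\ell .
\end{equation}

Write $t=t_\ell$, $G_0=I-V_1^\dagger V_2$ and $s=\max\{\|Z_1-Z_2\|_F^2,\,t/q^2\}$, so that $t/q^2\le s\le Ct$. If $Z_1\ne Z_2$, then $s=\|Z_1-Z_2\|_F^2$, and we apply~\eqref{eq:coercive} to the Hermitian part of~\eqref{eq:expand}. If $Z_1=Z_2$, then $G_0=i(H_1-H_2)+O(t^2)$ with $\|H_1-H_2\|_F\ge t/q^2$. In both cases, for small $t_0$,
\begin{equation}\label{eq:G0}
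\|\Pi G_0\|_F\ge cs,\qquad \|G_0\|\le Ct,\qquad \|V_1-V_2\|\le C\big(\|Z_1-Z_2\|+t\big)\le C\sqrt s .
\end{equation}

For $V\in\mathcal A$ and $V'\in\mathcal B$, write $I-V^\dagger V'=G_0+G_1$, where
\[
G_1=-(V-V_1)^\dagger V_2-V_1^\dagger(V'-V_2)-(V-V_1)^\dagger(V'-V_2).
\]
Both $\delta(V,V_1)^2$ and $\delta(V',V_2)^2$ are at most $Ct_{\ell+1}\le Cc_0s$. The first term of $G_1$ depends on $V$ alone. It has norm at most $C\sqrt{c_0}\,s$, because
\[
(V-V_1)^\dagger V_2=(V^\dagger V_1-I)+(V-V_1)^\dagger(V_2-V_1).
\]
The second term is symmetric to the first. The third is a product of a function of $V$ and a function of $V'$, each of norm at most $C\sqrt{c_0s}$. Hence
\begin{equation}\label{eq:G1}
\tn{kG_1}\le C\sqrt{c_0}\,s\,\tn k .
\end{equation}

Put $X'=X-kI_r$. Subtracting $kV^\dagger V'$ from~\eqref{eq:gram} gives
\[
k(I-V^\dagger V')=V^\dagger(X'\otimes I_D)V'+E .
\]
Every leaf is within $C\sqrt{t_0}$ of $V_*$ in operator norm. Therefore
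\begin{equation}\label{eq:main}
kG_0+kG_1=V_*^\dagger(X'\otimes I_D)V_*+E',\qquad \tn{E'}\le C\sqrt{t_0}\,\tn{X'}+C\eta .
\end{equation}
Since $V_*$ is extremal, the map $X'\mapsto V_*^\dagger(X'\otimes I_D)V_*$ has a linear left inverse. Apply it to~\eqref{eq:main} and absorb the term $C\sqrt{t_0}\tn{X'}$. This gives
\[
\tn{X'}\le C\big(t\tn k+\eta\big).
\]

Now apply $\Pi$ to~\eqref{eq:main}. It annihilates the first term on the right. By~\eqref{eq:G0} and~\eqref{eq:G1},
\[
cs\tn k\le C\big(\sqrt{c_0}\,s+\sqrt{t_0}\,t\big)\tn k+C\eta .
\]
Recall that $t\le q^2s$. If $c_0$ and $q^2\sqrt{t_0}$ are small enough, the first term on the right is at most half of the left side. Thus $\tn k\le C\eta/s$, which proves~\eqref{eq:sep}.

\subsection{Rank of the Gram Matrix}

Let $\mathbf K$ be the Gram matrix of the programs of all leaves. The matrix $\mathbf K-I$ is the sum of the blocks $\mathcal A\times\mathcal B$ over all ordered pairs of siblings. The parents at level $\ell$ give at most $M^{\ell+2}$ blocks, each of side $M^{L-\ell-1}$. By~\eqref{eq:sep},
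\[
\|\mathbf K-I\|_1\le M^L\sum_{\ell<L}\frac{CMq^2\eta}{t_\ell}\le M^L\,\frac{2CMq^2\eta}{t_{L-1}} .
\]
Choose the largest $L$ for which the last fraction is at most $\frac12$. For fixed $q$,
\[
L=\frac{\log(1/\eta)}{\log(q^2/c_0)}-O(1).
\]

Since $\operatorname{rank}\mathbf K\le m$, the matrix $\mathbf K-I$ has the eigenvalue $-1$ with multiplicity at least $M^L-m$. Hence $m\ge M^L/2$, and
\[
\liminf_{\eta\to0}\frac{\log m}{\log(1/\eta)}\ge(h+z)\,\frac{\log q^2}{\log(q^2/c_0)} .
\]
Letting $q\to\infty$ completes the proof.

\section{Proofs of Lemmas~\ref{lem:mix} and~\ref{lem:polar}}\label{app:tools}

\subsection{Mixing Programs}

Use the processor that applies $W$ and discards $\C^r\otimes\mathcal E$. The Choi matrices of the channels that it can program form a compact convex set $\mathcal Q$. Let $J(V)$ be the Choi matrix of $\Lambda_V$, which is a quadratic function of $V$.

Fix a Hermitian matrix $F$ with $\|F\|\le1$, and let $V_0$ minimize $\Tr FJ(V)$ on $\St{rD}{d}$. By $\mathcal U_r$-invariance, we may assume that $V_0$ is $\eta$-realized, with vectors $\phi,\chi$. Write
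\[
W(\cdot\otimes\phi)=\widetilde V\otimes\chi+e,
\]
where the environment part of $e$ is orthogonal to $\chi$. Then $\|\widetilde V-V_0\|\le\eta$ and $\|e\|\le\eta$. The programmed channel has Choi matrix $J(\widetilde V)+O(\eta^2)$.

Since $\widetilde V^\dagger\widetilde V=I-e^\dagger e$, the polar factor $V_1$ of $\widetilde V$ equals $\widetilde V+O(\eta^2)$. It is a point of the manifold within $O(\eta)$ of the minimizer $V_0$. By Taylor's theorem,
\[
\min_{J\in\mathcal Q}\Tr FJ\le\Tr FJ(V_1)+O(\eta^2)\le\min_V\Tr FJ(V)+O(\eta^2),
\]
uniformly in $F$. By the separation theorem, every point in the convex hull of the $J(V)$ is within $O(\eta^2)$ of $\mathcal Q$ in trace norm. The diamond norm of a map is at most the trace norm of its Choi matrix, which proves Lemma~\ref{lem:mix}.

\subsection{Polar Decomposition}

We have $cI\le B\le CI$. Let $W_1=W_0(I\otimes B^{-1/2})$, with polar decomposition $W_1=W|W_1|$. Since $W_1$ is bounded below, $W$ is an isometry.

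Put $\xi=x\otimes B^{1/2}\chi$, so that $W_1\xi=W_0(x\otimes\chi)$. Using $|1-t|\le|1-t^2|$ for $t\ge0$,
\[
\|W\xi-W_1\xi\|\le\|(I-W_1^\dagger W_1)\xi\|=\|(I\otimes B^{-1/2})R(x\otimes\chi)\|\le C\eta\|x\| .
\]
Thus $W\xi=Vx\otimes\chi+O(\eta\|x\|)$, and in particular $\|B^{1/2}\chi\|=1+O(\eta)$. Restrict $W$ to $\C^d\otimes B^{1/2}\mathcal H_1$. The space $B^{1/2}\mathcal H_1$ contains a unit vector within $O(\eta)$ of $B^{1/2}\chi$, and this vector is the required program. This proves Lemma~\ref{lem:polar}.

\section{Proof of the Covering Bound in Proposition~\ref{prop:cover}}\label{app:cover}

\subsection{Programming One Ball}

We use the backward shifts on the symmetric Fock space $\mathcal F=\bigoplus_{k\ge0}\operatorname{Sym}^k(\C^g)$; see~\cite{Arveson}. Let $b_i$ contract one tensor factor with the $i$th basis vector. The $b_i$ commute and have norm at most one. For $|y|\le\frac12$,
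\begin{equation}\label{eq:fock}
\Gamma(y)=\bigoplus_{k\ge0}y^{\otimes k}\quad\text{satisfies}\quad b_i\Gamma(y)=y_i\Gamma(y).
\end{equation}
Truncation at degree $O(\log\frac1\eta)$ changes $\Gamma(y)$ by at most $\eta$. The truncated space has dimension polylogarithmic in $1/\eta$.

Fix $V_0\in\St{N}{d}$ and an orthonormal basis $Y_1,\dots,Y_g$ of $\{Y:V_0^\dagger Y=0\}$. If $\delta(V,V_0)\le\sqrt\eta$, then Lemma~\ref{lem:metric} gives
\[
V=V_0+\sqrt{8d\eta}\,\sum_iy_iY_i+O(\eta),\qquad |y|\le\tfrac12 .
\]
The operator $W_0=V_0\otimes I+\sqrt{8d\eta}\sum_iY_i\otimes b_i$ satisfies $W_0^\dagger W_0=I+O(\eta)$. Apply Lemma~\ref{lem:polar} with $\chi$ proportional to $\Gamma(y)$. It shows that the whole ball is $O(\eta)$-realized in polylogarithmic dimension.

\subsection{Counting the Balls}

Take $r=d$ and $N=dD$. Let $V_1,\dots,V_n$ be a maximal set with $\delta(uV_i,V_j)>\sqrt\eta$ for all $u\in\mathcal U_d$ and $i\ne j$. By maximality, the balls of radius $\sqrt\eta$ around these points meet every orbit.

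Let $B_i$ be the ball of radius $\sqrt\eta/2$ around $V_i$. Each orbit meets at most one $B_i$. Moreover, if $uV$ and $u_0V$ both lie in $B_i$, then $\delta(u_0^{-1}uV,V)\le\sqrt\eta$. For independent uniform $u$ and $V$, it follows that
\begin{equation}\label{eq:count}
cn\,\eta^{d^2D}\le\sum_i\Pr[uV\in B_i]\le P,\qquad P=\Pr\big[\delta(uV,V)^2\le\eta\big].
\end{equation}
We show below that
\begin{equation}\label{eq:P}
P\le C\eta^{d^2}\log^d(1/\eta).
\end{equation}
The total program dimension is then $\eta^{-d^2(D-1)}$, up to logarithmic factors. Lemma~\ref{lem:mix} gives error $O(\eta^2)$, and the proposition follows.

\subsection{Proof of~\eqref{eq:P}}

By invariance, take $u$ diagonal, with eigenvalues $e^{i\theta_a}$. Write $V=G(G^\dagger G)^{-1/2}$, where $G$ is a standard complex Gaussian matrix with blocks $G_a\in\C^{D\times d}$. Then $V$ is independent of $G^\dagger G$. Put
\[
S_1=\sum_a(1-\cos\theta_a)G_a^\dagger G_a,\qquad S_2=\sum_a\sin\theta_a\,G_a^\dagger G_a .
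\]
If $\delta(uV,V)^2\le\eta$ and $\|G\|\le1$, then $\|S_1\|,\|S_2\|\le\eta$. For fixed $\theta$, the probability is therefore at most
\[
C\,\mathbb E_G\exp\Big(-\frac{\Tr S_1}{\eta}-\frac{\|S_2\|_F^2}{\eta^2}\Big).
\]

Write the Gaussian factor as the mean of $e^{i\Tr(AS_2)/\eta}$, where $A$ is Hermitian with density proportional to $e^{-\Tr A^2/4}$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$. Integrating over $G$ and using $D\ge2$ gives the bound
\begin{equation}\label{eq:prod}
C\,\mathbb E_A\prod_{a,j}\Big|1+\frac{1-\cos\theta_a-i\lambda_j\sin\theta_a}{\eta}\Big|^{-2}.
\end{equation}
With $y=\tan(\theta/2)$, each factor is controlled by
\[
\Big|1+\frac{1-\cos\theta-i\lambda\sin\theta}{\eta}\Big|^2
\ge1+\frac{4y^2(y^2+\lambda^2)}{(1+y^2)^2\eta^2}
\ge\frac{1+y^2\lambda^2/\eta^2}{(1+y^2)(1+\lambda^2)} .
\]

Let $\Delta$ denote the Vandermonde determinant. By Weyl's formula, the densities of the $y_a$ and of the $\lambda_j$ are proportional to $\Delta(y)^2\prod_a(1+y_a^2)^{-d}$ and $\Delta(\lambda)^2\prod_je^{-\lambda_j^2/4}$. The event $\max_a|y_a|>\eta^{-d^2}$ has probability $O(\eta^{d^2})$. On its complement, we integrate~\eqref{eq:prod} and replace $y$ by $\eta y$. With $w(\lambda)=(1+\lambda^2)^de^{-\lambda^2/4}$, this gives
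\[
P\le C\eta^{d^2}\bigg(1+\iint_{|y_a|\le\eta^{-d^2-1}}\frac{\Delta(y)^2\Delta(\lambda)^2}{\prod_{a,j}(1+y_a^2\lambda_j^2)}\prod_jw(\lambda_j)\,dy\,d\lambda\bigg).
\]

By Cauchy's determinant formula, the fraction equals
\[
\Big|\det\Big[\frac1{1+iy_a\lambda_j}\Big]\Big|^2\le d!\sum_{\tau\in S_d}\prod_a\frac1{1+y_a^2\lambda_{\tau(a)}^2}.
\]
Each term integrates to a product of $d$ double integrals. Each double integral is at most
\[
\int w(\lambda)\min\Big\{\frac{\pi}{|\lambda|},\,2\eta^{-d^2-1}\Big\}\,d\lambda=O\Big(\log\frac1\eta\Big).
\]
This proves~\eqref{eq:P}.

\section{Proof of Proposition~\ref{prop:shell}--Programs on a Thin Shell}\label{app:shell}

Put $T=\eta^{-1/2}$, $\omega=\sqrt T$ and $n=8d^2$. The shell will lie in $\mathbb Z^n$, with radius $T$ and thickness $\omega$.

\subsection{The Slab}

Choose vectors $x_1,\dots,x_{d^2}\in\C^d$ such that the matrices $P_j=x_jx_j^\dagger$ form a basis of $\C^{d\times d}$ and $\sum_jP_j=I$. To obtain them, conjugate any basis of rank-one positive matrices by the inverse square root of its sum.

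Split the indices $a=1,\dots,n$ into $d^2$ groups of eight, and let $j(a)$ be the group of $a$. Let $V_0\in\St{D}{d}$ have rows $2a-1$ and $2a$ equal to $x_{j(a)}^\dagger/4$, and all other rows zero. This uses $D\ge2n$. Let $A_a$ be the diagonal matrix with $1$ in position $2a-1$, $-1$ in position $2a$, and zeros elsewhere. Write $A(w)=\sum_aw_aA_a$. Then
\begin{equation}\label{eq:moments}
V_0^\dagger A_aV_0=0,\qquad V_0^\dagger A_a^2V_0=\tfrac18P_{j(a)} .
\end{equation}

The matrices $A_aV_0$ are nonzero and orthogonal, and lie in $\{Y:V_0^\dagger Y=0\}$. Let $Y_1,\dots,Y_g$ be an orthonormal basis of their orthogonal complement in this space, where $g=d(D-d)-n$. For $y\in\C^g$, write $Y=T^{-1}\sum_iy_iY_i$. Consider
\[
U(w,y)=e^{A(w)}(V_0+Y),\qquad w\in\C^n,\quad |\operatorname{Re}w|\le T^{-1},\quad |y|\le\tfrac12 .
\]
By~\eqref{eq:moments}, $U^\dagger U=I+O(\eta)$. Let the \emph{slab} $\mathcal T$ consist of the isometries within $C\eta$ of some $e^{i\gamma}U(w,y)$, with $\gamma$ real.

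For traceless Hermitian $H$, map $(\gamma,H,w,Y)$ to the polar factor of $e^{i\gamma}e^{A(w)}(V_0+Y)e^{iH}$. The derivative at the origin is $iV_0(\gamma I+H)+A(w)V_0+Y$, so this map is a chart of $\St{D}{d}$. The slab contains the image of
\[
|\gamma|,\,|\operatorname{Im}w|\le c,\qquad |\operatorname{Re}w|\le T^{-1},\qquad \|Y\|_F\le\tfrac1{2T},\qquad \|H\|\le T^{-2}.
\]
Hence
\begin{equation}\label{eq:slab}
\mu(\mathcal T)\ge cT^{-n-2g-2(d^2-1)}=cT^{\,n-2(dD-1)} .
\end{equation}

\subsection{The Program States}

For $p\in\mathbb R^n$, with blocks $p_j\in\mathbb R^8$, define
\[
\varrho_j=\sqrt{\omega^2+|p_j|^2},\qquad \varrho_*=\min_j\varrho_j,\qquad f=\sum_j\varrho_j,\qquad v=\nabla f .
\]
The blocks of $v$ are $v_j=p_j/\varrho_j$. The weight on the shell is
\[
\kappa(p)=e^{\Phi(f)}\prod_j\varrho_j^{-7/2},\qquad \Phi(f)=-\sqrt{1+(f-T)^2/\omega^2}.
\]
Define coefficients $m_j$ and a function $\beta$ by
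\begin{equation}\label{eq:beta}
V_0^\dagger A(v)Y=\sum_jm_jP_j,\qquad \beta(p,y)=\frac{8T}{f}\sum_j\varrho_jm_j .
\end{equation}
For bounded $y$, one has $m_j=O(1/T)$. The function $\beta$ is linear in $y$, with uniformly bounded coefficients.

Let $\mathcal H=\ell^2(\mathbb Z^n;\mathcal F)$, with $\mathcal F$, $b_i$ and $\Gamma$ as in~\eqref{eq:fock}. To $U(w,y)$ we attach the vector
\[
\chi(p)=\sqrt{\kappa(p)}\;e^{w\cdot p+\beta(p,y)}\,\Gamma(y).
\]
Define weighted shifts by
\[
(S_a\xi)(p)=\sqrt{\frac{\kappa(p)}{\kappa(p+e_a)}}\;e^{\beta(p,b)-\beta(p+e_a,b)}\,\xi(p+e_a),
\]
where $\beta(p,b)$ is obtained by substituting $b_i$ for $y_i$. Since $\log\kappa$ is Lipschitz, the $S_a$ and their inverses are bounded uniformly in $T$. They satisfy $S_a\chi=e^{w_a}\chi$. Put
\[
W_0=\diag\big(S_1,S_1^{-1},\dots,S_n,S_n^{-1},I,\dots,I\big)\Big(V_0\otimes I+T^{-1}\sum_iY_i\otimes b_i\Big).
\]
The second factor has the left inverse $V_0^\dagger\otimes I$. Therefore
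\begin{equation}\label{eq:eigen}
cI\le W_0^\dagger W_0\le CI,\qquad W_0(x\otimes\chi)=U(w,y)x\otimes\chi .
\end{equation}

\subsection{Cancellation of the Traceless Part}

The operator $W_0^\dagger W_0$ is block diagonal in $p$. To describe its blocks, let $y,y'$ range over the polydisc of radius $2$, and mark the quantities built from $y'$ with a prime. Put
\begin{align*}
\psi(p)&=\log\kappa(p)+\overline{\beta(p,y)}+\beta(p,y'),\\
Q(p)&=(V_0+Y)^\dagger\,\Theta(p)\,(V_0+Y').
\end{align*}
Here $\Theta(p)$ is diagonal, with entries $e^{\psi(p-e_a)-\psi(p)}$ and $e^{\psi(p+e_a)-\psi(p)}$ in positions $2a-1$ and $2a$, and $1$ elsewhere. The matrix $Q(p)$ is a power series in $\bar y$ and $y'$. The $p$th block of $W_0^\dagger W_0$ is obtained from it by replacing $\bar y_i$ with $b_i^\dagger$, placed on the left, and $y_i'$ with $b_i$, placed on the right.

Write $\psi=\Phi(f)+\psi_1$, and denote derivatives of $\Phi$ by dots. For $1\le k\le4$, the derivatives of order $k$ of $\psi_1$ are $O(\varrho_*^{-k})$. Since $\varrho_*\ge\omega$, those of $\psi$ are $O(\omega^{-k})$. Taylor's theorem gives
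\[
\Theta=I-\sum_a\big(\partial_a\psi+O(\omega^{-3})\big)A_a+\frac12\sum_a\big((\partial_a\psi)^2+\partial_a^2\psi+O(\omega^{-4})\big)A_a^2 .
\]
We now use~\eqref{eq:moments}, \eqref{eq:beta}, the relation $\omega^2=T$, and $\nabla\psi=\dot\Phi v+O(1/\varrho_*)$. They give
\begin{equation}\label{eq:Q}
Q=I-\dot\Phi\sum_j(\bar m_j+m_j')P_j+\frac1{16}\sum_j\big(\nabla_j\psi\cdot\nabla_j\psi+\nabla_j^2\psi\big)P_j+O\big(T^{-2}+\varrho_*^{-2}\big),
\end{equation}
where $\nabla_j$ and $\nabla_j^2$ are the gradient and the Laplacian in $p_j$. The bracket in the last sum equals
\begin{equation}\label{eq:bracket}
(\dot\Phi^2+\ddot\Phi)|v_j|^2+\dot\Phi\big(\nabla_j^2\varrho_j+2v_j\cdot\nabla_j\psi_1\big)+O(\varrho_*^{-2}).
\end{equation}

Direct differentiation gives
\[
|v_j|^2=1-\frac{\omega^2}{\varrho_j^2},\qquad
\nabla_j^2\varrho_j=\frac7{\varrho_j}+\frac{\omega^2}{\varrho_j^3},\qquad
(v_j\cdot\nabla_j)v_j=O\Big(\frac{\omega^2}{\varrho_j^3}\Big).
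\]
Put $\sigma=f^{-1}\sum_l\varrho_l(\bar m_l+m_l')$, which does not depend on $j$. Then
\[
2v_j\cdot\nabla_j\psi_1=-\frac7{\varrho_j}+\frac{16T}{f}\big(\bar m_j+m_j'-\sigma\big)+O\Big(\frac{\omega^2}{\varrho_j^3}\Big).
\]
The terms $7/\varrho_j$ cancel in~\eqref{eq:bracket}. Since $\dot\Phi=O(1/\omega)$ and $\ddot\Phi=O(1/\omega^2)$, the expression~\eqref{eq:bracket} becomes
\[
\dot\Phi^2+\ddot\Phi+\frac{16T}{f}\,\dot\Phi\,\big(\bar m_j+m_j'-\sigma\big)+O(\varrho_*^{-2}).
\]

Insert this in~\eqref{eq:Q}. Terms that do not depend on $j$ give a scalar matrix, because $\sum_jP_j=I$. Up to a scalar matrix, we are left with
\[
Q=\dot\Phi\Big(\frac Tf-1\Big)\sum_j(\bar m_j+m_j')P_j+O\big(T^{-2}+\varrho_*^{-2}\big).
\]
The traceless part of $Q(p)$ is therefore $O(\zeta(p))$ on the polydisc, where
\[
\zeta=\frac1{T^2}+\frac1{\varrho_*^2}+\frac{1+|f-T|/\omega}{Tf}.
\]
By Cauchy's estimates, its coefficients of total degree $k$ are $O(2^{-k}\zeta(p))$. Since $\|b_i\|\le1$, the $p$th block of the operator $R$ in Lemma~\ref{lem:polar} has norm $O(\zeta(p))$.

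\subsection{Error and Dimension}

Since $|p|\le f$, we have
\[
c\,\kappa e^{-2f/T}\le\|\chi(p)\|^2\le C\kappa e^{2f/T}.
\]
The functions $\kappa$, $e^{f/T}$ and $\zeta$ change by bounded factors on unit cubes, so sums over $p$ may be replaced by integrals. In polar coordinates, the radial part of $dp_j$ is $|p_j|^6\varrho_j\,d\varrho_j$. It is at most $\varrho_j^7d\varrho_j$, and is comparable to it when $\varrho_j\ge2\omega$.

Write $\varrho_j=fu_j$, with $u$ in the standard simplex. The measure $\kappa\,dp$ is then bounded by a constant times
\begin{equation}\label{eq:measure}
e^{\Phi(f)}f^{9d^2/2-1}\,df\;\prod_ju_j^{7/2}\,du .
\end{equation}
It is comparable to~\eqref{eq:measure} where $|f-T|\le\omega$ and all $u_j\ge1/(2d^2)$. This gives
\[
\|\chi\|^2\ge c\,\omega T^{9d^2/2-1}.
\]

The factor $e^{\Phi(f)+2f/T}$ decays exponentially in $|f-T|/\omega$. Also, $u_j^{-4}$ is integrable in~\eqref{eq:measure}, because $\frac72-4>-1$. This is the reason for using groups of eight. Consequently,
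\begin{equation}\label{eq:Rsmall}
\|R(x\otimes\chi)\|^2\le C\|x\|^2\sum_p\zeta(p)^2\|\chi(p)\|^2\le CT^{-4}\|x\|^2\|\chi\|^2 ,
\end{equation}
and $T^{-4}=\eta^2$.

By the same decay, the points with $|f-T|>C\omega\log T$ carry at most a fraction $\eta^2$ of $\|\chi\|^2$. The remaining lattice points number $O(T^{n-1}\omega\log T)$. After truncating $\mathcal F$ as well, every normalized $\chi$ is within $O(\eta)$ of one fixed subspace of dimension $T^{n-1/2}\log^{O(1)}T$. By~\eqref{eq:eigen}, \eqref{eq:Rsmall} and Lemma~\ref{lem:polar}, the whole slab is $O(\eta)$-realized in this dimension. Rotating the output gives the same statement for every left translate of the slab.

Finally, take an $\eta$-net of $\St{D}{d}$ in operator norm, with $T^{O(1)}$ points. A random translate of $\mathcal T$ contains a given point with probability $\mu(\mathcal T)$. Hence $O(\log T)/\mu(\mathcal T)$ translates cover the net. By~\eqref{eq:slab}, the direct sum of their processors $O(\eta)$-realizes every isometry in dimension
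\[
T^{2(dD-1)-1/2}\log^{O(1)}T .
\]
Lemma~\ref{lem:mix} gives error $\varepsilon=O(T^{-4})$. The coefficient is thus at most $\frac{dD-1}{2}-\frac18$.

\end{document}
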